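\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{framed}
\usepackage{xspace}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}\xspace}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{\bf A Short Proof for Approximate Bipartite Vertex Cover\\ in the CONGEST Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faour and Kuhn proved that a $(1+\eps)$-approximate minimum vertex cover of a bipartite graph can be found in the \CONGEST model in $O(\log n/\eps^3)$ rounds with randomization and in $\poly(\log n/\eps)$ rounds without it. We give a short, self-contained proof of both results that uses neither matchings nor augmenting paths. The nodes run a multiplicative update rule with one-bit messages and read off a nearly optimal fractional cover by counting. Nodes with a value close to $0$ or $1$ decide at once. The others are so few that an ordinary unweighted low-diameter clustering can be applied to them, and each cluster is then rounded with a single threshold. The randomized and the deterministic algorithm differ only in the clustering routine. As a by-product, the randomized time bound improves to $O(\log n/\eps^2)$.
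\end{abstract}

\section{Introduction \& Related Work}

A vertex cover of an $n$-node graph $G=(V,E)$ is a set of nodes that meets every edge. The minimum vertex cover (MVC) problem asks for a smallest such set, whose size we denote by $\OPT$. In the distributed version, $G$ is also the communication network, and each node has to decide whether it joins the cover.

\medskip
\noindent\textbf{MVC in the \boldmath\LOCAL model.}
When messages may be arbitrarily long, one can split the graph into clusters of small diameter and solve each cluster by brute force. This yields a $(1+\eps)$-approximation in expectation in $O(\log n/\eps)$ rounds~\cite{LS93,MPX13,GS14}, and a deterministic one in $\poly(\log n/\eps)$ rounds~\cite{GKM17,RG20}. G\"o\"os and Suomela~\cite{GS14} proved that for a small constant $\eps$, even bipartite graphs of degree at most $3$ require $\Omega(\log n)$ rounds. Their bound was extended to $\Omega(\log n/\eps)$ in~\cite{FFK21}.

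\medskip
\noindent\textbf{MVC in the \boldmath\CONGEST model.}
With messages of $O(\log n)$ bits, a cluster can no longer collect its topology quickly. A $(2+\eps)$-approximation remains cheap~\cite{BCS16}, whereas an exact solution takes $\tilde\Omega(n^2)$ rounds in general graphs~\cite{CKP17}. Linear programming relaxations are much easier: fast approximation schemes are known for covering and packing LPs~\cite{KMW06}, including one for fractional matching that takes $O(\log n/\eps^2)$ rounds~\cite{AKO18}.

\medskip
\noindent\textbf{MVC in bipartite graphs.}
Faour and Kuhn~\cite{FK20} obtained polylogarithmic-time \CONGEST approximation schemes for bipartite graphs. Their proof imitates that of K\H{o}nig's theorem and needs a matching without short augmenting paths. In the randomized case, the matching comes from~\cite{LPP15}. In the deterministic case, they start from the approximate matching of~\cite{AKO18}, count its short augmenting paths as in~\cite{LPP15,BCGS17}, and destroy these paths by a parallel greedy set cover algorithm. To reduce the diameter, they compute a maximal matching and modify the clusterings of~\cite{MPX13,RG20} so that the clusters are three hops apart and contain most of that matching. The only other proof of the deterministic result that we know of is the extension of this approach to node weights by Faour, Fuchs, and Kuhn~\cite{FFK21}.

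\subsection{Contributions}

We reprove the two main results of~\cite{FK20}, their Theorems 1.2 and 1.3, in the following slightly stronger form.

\begin{theorem}\label{thm:rand}
Let $\eps\in(0,1]$. On bipartite $n$-node graphs, a randomized \CONGEST algorithm finds a vertex cover of expected size at most $(1+\eps)\OPT$ and always stops within $O(\log n/\eps^2)$ rounds.
\end{theorem}

The time bound in~\cite{FK20} is $O(\log n/\eps^3)$ with high probability. Exchanging one subroutine gives the deterministic result, which is stated there with time $\poly(\log n/\eps)$.

\begin{theorem}\label{thm:det}
Let $\eps\in(0,1]$. On bipartite $n$-node graphs, a deterministic \CONGEST algorithm finds a vertex cover of size at most $(1+\eps)\OPT$ within $O(\log^7 n/\eps^4)$ rounds.
\end{theorem}

The contribution is the proof. Everything specific to vertex cover is contained in the three short Lemmas~\ref{lem:frac}, \ref{lem:round}, and~\ref{lem:combine}. They replace all the matching algorithms, K\H{o}nig's construction, the path counting, and the set cover step. They also let us use low-diameter clustering in its standard form, with no weights and no extra separation. The two standard clusterings could be quoted from the literature. We prove them as well, so the paper assumes nothing beyond breadth-first search and pipelined aggregation on a tree.

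\subsection{The Proof in a Nutshell}

We first solve the fractional problem. Every edge carries a weight, and a node is \emph{heavy} if its edges weigh at least $1$ in total. In each round, an edge gains weight if it has no heavy endpoint and loses weight if it has two. Since a single weight cannot become large, every edge has on average almost one heavy endpoint or more. Since the total weight cannot become negative, on average hardly more than $\OPT$ nodes are heavy. So the fraction of time for which each node is heavy is, after a slight scaling, a nearly optimal fractional cover. This is an instance of the multiplicative weights method~\cite{PST95,AHK12}, which has been applied to vertex cover before (see, e.g.,~\cite{Liu24}). Steering the updates by comparing each load with a fixed capacity is an idea that we take from proportional allocation~\cite{AZM18}. It makes global coordination unnecessary.

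By a folklore argument, a fractional cover of a bipartite graph can be rounded without loss if all nodes agree on the bipartition and on one threshold. Agreement is only affordable inside clusters of small diameter. A standard clustering leaves out a small fraction of \emph{all} nodes, which may be far more than $\OPT$, and this is why the clusterings in~\cite{FK20,FFK21} are weighted. We instead settle all nodes whose value is within $\Theta(\eps)$ of $0$ or $1$ before clustering, in the spirit of the Nemhauser--Trotter kernel~\cite{NT75}. Only $O(\OPT/\eps)$ nodes remain, so we can afford to leave out an $O(\eps^2)$-fraction of them and add these to the cover.

\section{Model and Definitions}\label{sec:model}

\noindent\textbf{Communication Model:}
In the \CONGEST model, the nodes have distinct identifiers of $b=O(\log n)$ bits, and in each synchronous round, $O(\log n)$ bits may cross every edge in each direction. As is customary, the nodes know $\eps$, $b$, and $n\ge2$; a polynomial upper bound can be used in place of $n$ throughout. We may assume that $\eps\ge1/n$. Otherwise, each connected component gathers its topology at one node and is solved exactly in $O(n^2)=O(1/\eps^2)$ rounds. Accordingly, the parameters $1/\eta$, $1/\lambda$, and $k$ below are always at most polynomial in $n$.

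\smallskip
\noindent\textbf{Fractional Covers:}
A \emph{fractional cover} assigns a value $x_v\ge0$ to every node such that $x_u+x_v\ge1$ for all edges $\{u,v\}$. It is \emph{$1/k$-integral} if all $kx_v$ are integers. For any node values $x$ and any node set $U$, we write $x(U):=\sum_{v\in U}x_v$.

\smallskip
\noindent\textbf{Low-Diameter Clustering:}
A \emph{clustering} of a graph $H$ consists of a set $K$ of \emph{discarded} nodes and a partition of the other nodes into \emph{clusters}, with no edge between different clusters. Following~\cite{FK20}, we call it \emph{$(c,d)$-routable} if every cluster comes with a rooted tree in $H$ of height at most $d$ that contains the cluster, and every edge lies in at most $c$ of these trees. A tree may also contain other nodes, including discarded ones. Each node knows its cluster, and it knows its parent and children in each of its trees. By tagging messages with the root's identifier, one round on all trees can be simulated in $c$ rounds on $H$.

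\section{Approximating MVC in Graphs of Small Diameter}

We begin with the fractional problem, for which $G$ need not be bipartite. Given $\eta\in(0,1/8]$, let $R:=\lceil\ln(2n)/\eta^2\rceil$ and $k:=\lceil(1-2\eta)R\rceil$.

\begin{framed}
\noindent\textbf{Computing a Fractional Cover}\\[1mm]
Every edge $e$ starts with weight $y_e:=1/n$. Repeat $R$ times:
\begin{enumerate}
\item A node $v$ is \emph{heavy} in this round if its load $\ell_v:=\sum_{e\ni v}y_e$ is at least $1$. Every node tells its neighbors whether it is heavy.
\item The weight of an edge with $j\in\{0,1,2\}$ heavy endpoints is multiplied by $1+\eta(1-j)$.
\end{enumerate}
Node $v$ outputs $x_v:=h_v/k$, where $h_v$ is the number of rounds in which it was heavy.
\end{framed}

Both endpoints of $e$ can keep track of $y_e$ from the bits that they exchange. The algorithm therefore takes $R=O(\log n/\eta^2)$ rounds with one-bit messages.

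\begin{lemma}\label{lem:frac}
The output $x$ is a $1/k$-integral fractional cover of $G$ with $x(V)\le\OPT/(1-3\eta)$.
\end{lemma}

\begin{proof}
Consider an edge $e=\{u,v\}$. Its weight grows only when neither endpoint is heavy, and in that case $y_e<1$. Hence $y_e\le2$ at all times. Applying $\ln(1+z)\ge z-z^2$, which holds for $|z|\le1/2$, to each of the $R$ updates, we see that at the end
\[
\ln 2\ \ge\ \ln y_e\ \ge\ -\ln n+\eta(R-h_u-h_v)-\eta^2R .
\]
As $\ln(2n)\le\eta^2R$, the integer $h_u+h_v$ is at least $(1-2\eta)R$ and thus at least $k$. So $x_u+x_v\ge1$.

Now let $S$ be a minimum vertex cover and let $Y:=\sum_{e\in E}y_e$. Because $S$ meets every edge, we always have $Y\le\ell(S)$. A round with set of heavy nodes $Z$ changes $Y$ by exactly $\eta\,(Y-\ell(Z))$. Loads are at least $1$ in $Z$ and less than $1$ outside $Z$, so
\[
Y-\ell(Z)\ \le\ \ell(S\setminus Z)-\ell(Z\setminus S)\ \le\ |S\setminus Z|-|Z\setminus S|\ =\ \OPT-|Z| .
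\]
At the start, all loads are below $1$ and so $Y\le\ell(S)\le\OPT$. At the end, $Y\ge0$. Summing the changes over all rounds gives $0\le\OPT+\eta\,(R\cdot\OPT-h(V))$. Since $1/\eta\le\eta R$, we conclude that
\[
x(V)\ =\ \frac{h(V)}{k}\ \le\ \frac{R+1/\eta}{(1-2\eta)R}\,\OPT\ \le\ \frac{1+\eta}{1-2\eta}\,\OPT\ \le\ \frac{\OPT}{1-3\eta}. \qedhere
\]
\end{proof}

The folklore threshold rounding is the only step that uses bipartiteness.

\begin{lemma}\label{lem:round}
Let $x$ be a $1/k$-integral fractional cover of a bipartite graph $G$, and let $Q$ be a subset of the nodes of a given rooted tree $T$ in $G$ of height at most $d$. A vertex cover of $G[Q]$ of size at most $x(Q)$ can be computed deterministically in $O(d+k)$ rounds on $T$.
\end{lemma}

\begin{proof}
A broadcast tells all nodes their depth in $T$. Let $A$ and $B$ be the nodes of $Q$ of even and odd depth. As $G$ has no odd cycle, every edge of $G[Q]$ joins $A$ to $B$. For $i=1,\dots,k$, let
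\[
C_i:=\{u\in A: kx_u\ge i\}\ \cup\ \{v\in B: kx_v\ge k+1-i\}.
\]
Each $C_i$ covers $G[Q]$, because an uncovered edge $\{u,v\}$ would have $kx_u+kx_v\le(i-1)+(k-i)<k$. A node $v$ lies in at most $kx_v$ of these $k$ sets, so the smallest of them has size at most $x(Q)$. The root learns $|C_1|,\dots,|C_k|$ by pipelined summation in $O(d+k)$ rounds and announces the best index.
\end{proof}

For a connected graph of diameter $D$, we can take $Q=V$, a BFS tree $T$, and $\eta=\eps/8$. The two lemmas then already give a deterministic $(1+\eps)$-approximation in $O(D+\log n/\eps^2)$ rounds.

\section{Approximating MVC in Polylogarithmic Time}

To remove the dependence on $D$, we cluster only the nodes that the fractional cover leaves undecided. Let $x$ be the fractional cover from Lemma~\ref{lem:frac}, and define
\[
F:=\{v\in V: x_v>1-\eta\}\qquad\text{and}\qquad W:=\{v\in V:\eta\le x_v\le1-\eta\}.
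\]

\begin{lemma}\label{lem:combine}
Let $G$ be bipartite. Given $x$ and a $(c,d)$-routable clustering of $G[W]$ that discards at most $\eta^2|W|$ nodes, a vertex cover of $G$ of size at most $(1+8\eta)\OPT$ can be computed deterministically in $O\big(c\,(d+\log n/\eta^2)\big)$ rounds. If the bound on the number of discarded nodes holds only in expectation, then the bound on the size holds in expectation.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:round} to all clusters in parallel, which takes $O(c\,(d+k))$ rounds. Let $C$ be the union of the resulting covers, the set $F$, and the set $K$ of discarded nodes.

If an edge has no endpoint in $F$, then both of its values are at most $1-\eta$ and hence at least $\eta$, so it lies in $G[W]$. If it has no endpoint in $K$ either, then it lies inside a cluster and is covered there. Thus $C$ is a vertex cover.

The covers of the clusters have total size at most $x(W)$. Moreover, $|F|\le x(F)/(1-\eta)$ and $|K|\le\eta^2|W|\le\eta\,x(W)$. By Lemma~\ref{lem:frac} and $\eta\le1/8$,
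\[
|C|\ \le\ \frac{x(F)}{1-\eta}+(1+\eta)\,x(W)\ \le\ \frac{x(V)}{1-\eta}\ \le\ \frac{\OPT}{1-4\eta}\ \le\ (1+8\eta)\OPT .
\]
For a random clustering, replace $|K|$ and $|C|$ by their expectations.
\end{proof}

The clusterings that Lemma~\ref{lem:combine} asks for are well known under the name \emph{ball carving}; see~\cite[Table~2]{CG21} for an overview. The two remaining lemmas are therefore not new, and their proofs are included for completeness.

\subsection{Clustering with Randomization}

We use the random shifts of Miller, Peng, and Xu~\cite{MPX13} (see also~\cite{LS93,EN16}), with integer values.

\begin{lemma}\label{lem:randcluster}
Let $H$ be a subgraph of $G$ and let $\lambda\in(0,1]$. In $O(\log n/\lambda)$ rounds, a randomized algorithm computes a $(1,O(\log n/\lambda))$-routable clustering of $H$ that discards each node with probability at most $\lambda$.
\end{lemma}

\begin{proof}
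Let $p:=\lambda/3$ and $d:=\lceil\ln(n/p)/p\rceil=O(\log n/\lambda)$. Every node $u$ independently draws an integer $r_u\ge0$ with $\Pr[r_u\ge j]=(1-p)^j$ and caps it at $d$. The \emph{offer} of $u$ to a node $v$ in its component is the pair $(r_u-\dist_H(u,v),\mathrm{ID}(u))$. The node that makes the lexicographically largest offer to $v$ is the \emph{center} of $v$. We discard every node that has a neighbor with a different center, and we group the other nodes by their centers.

If $u$ is the center of $v$, then comparison with $v$'s own offer shows that $\dist_H(u,v)\le d$. Also, $u$ is the center of every node on a shortest $u$--$v$ path, since a node that beats $u$ there would beat $u$ at $v$. So all nodes learn their centers if for $d$ rounds, every node forwards the best offer that it knows, with the first entry reduced by one. Each node that is not its own center picks as its parent a neighbor that sent the winning offer. This gives node-disjoint trees of height at most $d$.

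The cap changes some $r_u$ with probability at most $n(1-p)^d\le p$. It thus suffices to show that without the cap, a node $v$ is discarded with probability at most $2p$. Fix a node $u$ in the component of $v$ and condition on all draws except $r_u$. Then there is an integer $j\ge0$ such that $u$ is the center of $v$ exactly if $r_u\ge j$. If even $r_u\ge j+2$, then $u$ is also the center of all neighbors of $v$, because moving to a neighbor changes every distance by at most one. As $\Pr[r_u\ge j+2]=(1-p)^2\Pr[r_u\ge j]$, we obtain
\[
\Pr[u\text{ is the center of }v\text{ and }v\text{ is kept}]\ \ge\ (1-p)^2\,\Pr[u\text{ is the center of }v].
\]
Summing over $u$ shows that $v$ is kept with probability at least $(1-p)^2\ge1-2p$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rand}}]
Let $\eta:=\eps/8$. Compute $x$ as in Lemma~\ref{lem:frac}, cluster $G[W]$ by Lemma~\ref{lem:randcluster} with $\lambda:=\eta^2$, and apply Lemma~\ref{lem:combine}. Each of the three steps takes $O(\log n/\eps^2)$ rounds.
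\end{proof}

\subsection{Clustering without Randomization}

The following algorithm and its analysis are due to Rozho\v{n} and Ghaffari~\cite{RG20}.

\begin{lemma}\label{lem:detcluster}
Let $H$ be a subgraph of $G$ and let $\lambda\in(0,1]$. In $O(\log^7n/\lambda^2)$ rounds, a deterministic algorithm computes an $(O(\log n),O(\log^3n/\lambda))$-routable clustering of $H$ that discards at most $\lambda|V(H)|$ nodes.
\end{lemma}

\begin{proof}
Let $\gamma:=\lambda/b$ and $s:=\lfloor\log_{1+\gamma}n\rfloor+1=O(\log^2n/\lambda)$. Until it is discarded, every node has a $b$-bit label, and the nodes with a common label form a cluster. Initially, each node is labeled with its identifier and is the root of a one-node tree. Trees never lose nodes. In phase $i=1,\dots,b$, a labeled node or a cluster is \emph{blue} if bit $i$ of its current label is $1$, and \emph{red} otherwise. The phase repeats the following step $s$ times.
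\begin{quote}
Every red node with a blue neighbor picks one such neighbor and applies to that neighbor's cluster. A blue cluster $Q$ with more than $\gamma|Q|$ applicants \emph{grows}: the applicants take its label and join its tree below the neighbors they picked. Every other blue cluster \emph{stops}: its applicants, if any, are discarded.
\end{quote}

When a blue cluster $Q$ stops, each of its red neighbors has just applied somewhere and so becomes blue or is discarded. No node turns red during a phase, so $Q$ stays unchanged and has no red neighbors for the rest of the phase. Because $(1+\gamma)^s>n$, every blue cluster stops within $s$ steps. Hence no edge joins a red and a blue node at the end of the phase. Each of the disjoint blue clusters $Q$ has by then discarded at most $\gamma|Q|$ nodes in this phase, so all phases together discard at most $b\gamma|V(H)|=\lambda|V(H)|$ nodes.

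By induction, the labels of adjacent nodes agree in their first $i$ bits after phase $i$. Indeed, labels are only copied from neighbors, so phase $i$ leaves the first $i-1$ bits of every label unchanged, and we have just seen that it ends with agreement in bit $i$. After phase $b$, there is thus no edge between different clusters.

A node changes its label at most once per phase. Each change increases the label lexicographically, so the node never enters the same tree twice. It picks at most $b$ parents in total, and so every edge lies in at most $2b$ trees. A step adds at most one to the height of a tree, so all heights are at most $bs$. Each of the $bs$ steps requires counting members and applicants on the trees and announcing the decisions, which takes $O(b\cdot bs)$ rounds. The total time is $O(b^3s^2)=O(\log^7n/\lambda^2)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:det}}]
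Proceed as for Theorem~\ref{thm:rand}, with Lemma~\ref{lem:detcluster} in place of Lemma~\ref{lem:randcluster}. The three steps now take $O(\log n/\eps^2)$, $O(\log^7n/\eps^4)$, and $O(\log^4n/\eps^2)$ rounds, and all of them are deterministic.
\end{proof}

\begin{thebibliography}{BCGS17}
\small

\bibitem[AHK12]{AHK12}
S.~Arora, E.~Hazan, and S.~Kale.
The multiplicative weights update method: a meta-algorithm and applications.
{\em Theory of Computing}, 8:121--164, 2012.

\bibitem[AKO18]{AKO18}
M.~Ahmadi, F.~Kuhn, and R.~Oshman.
Distributed approximate maximum matching in the CONGEST model.
In {\em Proc.\ DISC}, pages 6:1--6:17, 2018.

\bibitem[AZM18]{AZM18}
S.~Agrawal, M.~Zadimoghaddam, and V.~Mirrokni.
Proportional allocation: Simple, distributed, and diverse matching with high entropy.
In {\em Proc.\ ICML}, 2018.

\bibitem[BCGS17]{BCGS17}
R.~Bar-Yehuda, K.~Censor-Hillel, M.~Ghaffari, and G.~Schwartzman.
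Distributed approximation of maximum independent set and maximum matching.
In {\em Proc.\ PODC}, 2017. arXiv:1708.00276.

\bibitem[BCS16]{BCS16}
R.~Bar-Yehuda, K.~Censor-Hillel, and G.~Schwartzman.
A distributed $(2+\eps)$-approximation for vertex cover in $O(\log\Delta/\eps\log\log\Delta)$ rounds.
In {\em Proc.\ PODC}, pages 3--8, 2016.

\bibitem[CG21]{CG21}
Y.-J.~Chang and M.~Ghaffari.
Strong-diameter network decomposition.
In {\em Proc.\ PODC}, 2021. arXiv:2102.09820.

\bibitem[CKP17]{CKP17}
K.~Censor-Hillel, S.~Khoury, and A.~Paz.
Quadratic and near-quadratic lower bounds for the CONGEST model.
In {\em Proc.\ DISC}, pages 10:1--10:16, 2017.

\bibitem[EN16]{EN16}
M.~Elkin and O.~Neiman.
Distributed strong diameter network decomposition.
In {\em Proc.\ PODC}, 2016.

\bibitem[FFK21]{FFK21}
S.~Faour, M.~Fuchs, and F.~Kuhn.
Distributed CONGEST approximation of weighted vertex covers and matchings.
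In {\em Proc.\ OPODIS}, 2021. arXiv:2111.10577.

\bibitem[FK20]{FK20}
S.~Faour and F.~Kuhn.
Approximate bipartite vertex cover in the CONGEST model.
arXiv:2011.10014, 2020. Conference version in {\em Proc.\ OPODIS 2020}, pages 29:1--29:16.

\bibitem[GKM17]{GKM17}
M.~Ghaffari, F.~Kuhn, and Y.~Maus.
On the complexity of local distributed graph problems.
In {\em Proc.\ STOC}, pages 784--797, 2017.

\bibitem[GS14]{GS14}
M.~G\"o\"os and J.~Suomela.
No sublogarithmic-time approximation scheme for bipartite vertex cover.
{\em Distributed Computing}, 27(6):435--443, 2014.

\bibitem[KMW06]{KMW06}
F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer.
The price of being near-sighted.
In {\em Proc.\ SODA}, pages 980--989, 2006.

\bibitem[Liu24]{Liu24}
Y.~P.~Liu.
On approximate fully-dynamic matching and online matrix-vector multiplication.
arXiv:2403.02582, 2024.

\bibitem[LPP15]{LPP15}
Z.~Lotker, B.~Patt-Shamir, and S.~Pettie.
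Improved distributed approximate matching.
{\em J.\ ACM}, 62(5):38:1--38:17, 2015.

\bibitem[LS93]{LS93}
N.~Linial and M.~Saks.
Low diameter graph decompositions.
{\em Combinatorica}, 13(4):441--454, 1993.

\bibitem[MPX13]{MPX13}
G.~L.~Miller, R.~Peng, and S.~C.~Xu.
Parallel graph decompositions using random shifts.
In {\em Proc.\ SPAA}, pages 196--203, 2013.

\bibitem[NT75]{NT75}
G.~L.~Nemhauser and L.~E.~Trotter.
Vertex packings: Structural properties and algorithms.
{\em Mathematical Programming}, 8:232--248, 1975.

\bibitem[PST95]{PST95}
S.~A.~Plotkin, D.~B.~Shmoys, and \'E.~Tardos.
Fast approximation algorithms for fractional packing and covering problems.
{\em Mathematics of Operations Research}, 20(2):257--301, 1995.

\bibitem[RG20]{RG20}
V.~Rozho\v{n} and M.~Ghaffari.
Polylogarithmic-time deterministic network decomposition and distributed derandomization.
In {\em Proc.\ STOC}, pages 350--363, 2020.

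\end{thebibliography}

\end{document}
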